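\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Sharper bounds for the density degree set of a product of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ and $D$ be curves of genera $g\ge h\ge 1$ over a number field. Berg, Fu, Gazaki, Porzio, Rawson and Vogt proved that, if both curves have rational points, then the degree $d$ points of $C\times D$ are Zariski dense for all $d\ge 6gh+2g+2h$. We lower this threshold to $(2+o(1))gh$ as $h\to\infty$, and to $(1+o(1))gh$ if the rational points are not Weierstrass points. For curves of index one we replace their quartic bound by $12gh$, and we show that here the order $gh$ is optimal. For arbitrary index and $h\geq 2$, we give a bound that is linear, instead of quadratic, in the effective index.
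\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, and call a $k$-variety \defi{nice} if it is smooth, projective and geometrically connected. The \defi{density degree set} $\delta(X/k)$ of a nice variety consists of those $d$ for which $X$ has a Zariski dense set of closed points of degree $d$. Each such $d$ is a multiple of the index $\ind(X/k)$, and all large enough multiples occur \cite[Proposition B.0.1]{VV}. For a curve $C$ of genus $g\geq 1$ one knows where this regular behavior has begun \cite[Proposition 5.1.1]{VV}:
\begin{equation}\label{eq:curve}
\ind(C/k)\nn\cap\nn_{\ge 2g}\subseteq\delta(C/k).
\end{equation}

Berg, Fu, Gazaki, Porzio, Rawson and Vogt proved an effective statement of this kind for the product of two nice curves $C$ and $D$ of genera $g$ and $h$. If both curves have a rational point, then \cite[Theorem 1.1 and Corollary 3.3]{BFGPRV} gives
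\begin{equation}\label{eq:old}
\nn_{\ge 6gh+2g+2h}\subseteq\delta(C\times D/k).
\end{equation}
We know of no later improvement. Our first result lowers the leading constant from $6$ to $2$ for all pointed curves, and to $1$ if the points are not Weierstrass points.

\begin{thm}[Proposition~\ref{prop:five}, Theorem~\ref{thm:regular}, Theorem~\ref{thm:two}]\label{main:pointed}
Let $C$ and $D$ be nice curves over $k$ of genera $g\ge h\ge 1$, with points $P\in C(k)$ and $Q\in D(k)$.
\begin{enumerate}[label=(\roman*)]
\item The set $\delta(C\times D/k)$ contains every integer
\[
d\ \ge\ \min\{\,2gh+276\,gh^{5/6},\ \ 5gh+2g+2h\,\}.
\]
\item If neither $P$ nor $Q$ is a Weierstrass point and $r=\lceil\sqrt{h+3}\,\rceil$, then it contains every integer
\[
d\ \ge\ (g+3r-1)(h+r+1)=gh+O(g\sqrt h).
\]
\end{enumerate}
\end{thm}

\begin{remark}
The first entry of the minimum in (i) wins only for very large $h$. For moderate genera one can use Theorem~\ref{thm:regular}, which gives the threshold $(2g+3r-2)(2h+r)$, with $r=\lceil\sqrt{2h+2}\,\rceil$, for all pointed curves. For curves of small gonality, the version of \eqref{eq:old} in terms of gonalities \cite[Corollary 3.3]{BFGPRV} can be better than all of these.
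\end{remark}

The proof of \eqref{eq:old} covers $C\times D$ by fiber products of genus about $3gh$ and applies \eqref{eq:curve} to them. We also use fiber products, but we need functions on them of degree smaller than the genus. We build linear series from functions on the two factors and lower their degree, as in a classical inner projection, by imposing base points above $(P,Q)$. The point is that a few conditions on $C$ produce a long base locus, whose length can still be adjusted one unit at a time.

\subsection{Curves without rational points}
The \defi{effective index} $e$ of $C\times D$ is the least degree of the support of a zero-cycle of degree $\ind(C\times D/k)$ \cite[Definition 3.5]{BFGPRV}. In general, \cite[Proposition 3.6]{BFGPRV} gives a threshold that is quadratic in $e$. For curves of index one, together with \cite[Lemma 3.8]{BFGPRV}, this is about $32g^2h^2$. We determine the true order of magnitude in that case.

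\begin{thm}[Proposition~\ref{prop:indexone}, Theorem~\ref{thm:example}]\label{main:indexone}
If $C$ and $D$ are nice curves of index one and genera $g\ge h\ge1$, then
\[
\nn_{\ge 12gh}\subseteq\delta(C\times D/k).
\]
For all even $g\ge h\ge 2$ there are such curves over $\bQ$ for which $\delta(C\times D/\bQ)$ is exactly the semigroup generated by $4$, $2h+2$ and $(g+1)(h+1)$. In particular, it omits $(g+1)(h+1)+2h-2$.
\end{thm}

For arbitrary index, the threshold is comparable to $e$, up to a term of order $gh$.

\begin{thm}[Theorem~\ref{thm:general}]\label{main:general}
Let $C$ and $D$ be nice curves of genera $g,h\ge2$, and let $I=\ind(C\times D/k)$. Let $N_0$ be the least positive multiple of $I$ such that $I\nn\cap\nn_{\ge N_0}\subseteq\delta(C\times D/k)$. Then
\[
e/3\le N_0\le 65\max\{e,\ 36(g-1)(h-1)\}.
\]
\end{thm}

\begin{remark}
The curves in the example of Theorem~\ref{main:indexone} have no rational points, and we prove no lower bound for pointed curves. We do not know whether the leading constant $1$ holds for all pointed curves. For curves of index one, we only locate the best constant between $1$ and $12$.
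\end{remark}

\subsection{Outline}
Section~\ref{sec:background} collects facts about curves and sets up the fiber products. Section~\ref{sec:base} contains the base point computation and proves Theorem~\ref{main:pointed}(ii). Section~\ref{sec:pointed} treats arbitrary pointed curves. Theorems~\ref{main:indexone} and~\ref{main:general} are proved in Section~\ref{sec:nopoints}.

\subsection{Notation}
Throughout, $C$ and $D$ are nice curves over $k$ of genera $g,h\ge1$. Functions, divisors and line bundles are defined over $k$. We write $L(E)$ for the Riemann--Roch space of a divisor $E$, and $\max(E,E')$ for the coefficientwise maximum of two divisors.

\section{Background and first computations}\label{sec:background}

\subsection{Functions on curves}
Let $\cM(C)$ be the set of degrees of elements of $k(C)$, where constants have degree $0$. By Hilbert's irreducibility theorem, its positive elements lie in $\delta(C/k)$. It is closed under addition: after a M\"obius transformation two nonconstant functions have no common pole, and then the degree of their sum is the sum of their degrees. It contains the degree of every basepoint free linear series, and so every multiple of $\ind(C/k)$ that is at least $2g$.

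\begin{defn}
A line bundle or divisor on $C$ is \defi{regular} if it is basepoint free and its $H^1$ vanishes. Let $c(C)$ be the least degree of a regular line bundle.
\end{defn}

Let $P\in C(k)$, and let $t$ be a uniformizer of the completed local ring at $P$. The following facts are consequences of the Riemann--Roch theorem.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Every line bundle of degree at least $2g$ is regular. If $A$ is regular, then so is $A(P)$.
\item\label{F2} Suppose that $E$ has multiplicity $n$ at $P$ and that $E-mP$ is regular, with $m\ge0$. Then every series in $t^{-n}k[[t]]$ is congruent modulo $t^{m-n}$ to an element of $L(E)$. These elements form a coset of $L(E-mP)$.
\item\label{F3} An integer $n\ge1$ is a \defi{nongap} at $P$ if $\cO(nP)$ is basepoint free, and a \defi{gap} otherwise. It is a gap exactly when some holomorphic differential vanishes to order $n-1$ at $P$.
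\item\label{F4} If $P$ is not a Weierstrass point, then $(g+1)P$ is regular.
\end{enumerate}

\begin{lemma}\label{lem:three}
Let $P\in C(k)$ and $1\le M<g$. There is a function on $C$ of degree at most $g+M$ that has a pole of order $M$ or $2M$ at $P$.
\end{lemma}
\begin{proof}
Among $g-M$, $g$, $g+M$ there are two integers $x<y$ that are both nongaps or both gaps. In the first case, divide a function with polar divisor $yP$ by one with polar divisor $xP$. The quotient has degree at most $y\le g+M$. In the second case, divide a holomorphic differential of order $x-1$ at $P$ by one of order $y-1$. The quotient has degree at most $2g-2-(x-1)<g+M$. Either way, the pole at $P$ has order $y-x$.
\end{proof}

\subsection{A strategy to prove density}
The next lemma is a variant of \cite[Lemmas 2.14 and 3.1]{BFGPRV}. Let $f\in k(C)$ and $\varphi\in k(D)$ be nonconstant, of degrees $a$ and $b$. Call $\lambda\in k$ \defi{admissible} if $f-\lambda$ and $\varphi$ have no common branch point in $\mathbb{A}^1$. All but finitely many $\lambda$ are admissible. Let $X_\lambda$ be the normalization of the fiber product of $f-\lambda$ and $\varphi$ over $\pp^1$. Its projections $\pi_C$ and $\pi_D$ to $C$ and $D$ have degrees $b$ and $a$. On $X_\lambda$ we have
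\[
f-\lambda=\varphi .
\]

\begin{lemma}\label{lem:cover}
If $\lambda$ is admissible, then $X_\lambda$ is a nice curve. If $d\ge1$ lies in $\cM(X_\lambda)$ for all admissible $\lambda$, then $d\in\delta(C\times D/k)$.
\end{lemma}
\begin{proof}
Over $\bar k$, the intersection of the Galois closures of the two covers of $\pp^1$ is unramified over $\mathbb{A}^1$, and hence trivial. So the covers are linearly disjoint, and $X_\lambda$ is geometrically connected. The curves $X_\lambda$ map birationally onto infinitely many distinct curves in $C\times D$, and each has infinitely many points of degree $d$.
\end{proof}

\begin{prop}\label{prop:sums}
Let $a,a'\in\cM(C)$ and $b,b'\in\cM(D)$, with $a,b>0$. If $a'b+ab'$ is nonzero, then it lies in $\delta(C\times D/k)$.
\end{prop}
\begin{proof}
Form $X_\lambda$ from functions of degrees $a$ and $b$. Pulling back functions from $C$ and $D$ shows that $a'b$ and $ab'$ lie in $\cM(X_\lambda)$. So does their sum.
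\end{proof}

From here until the end of Section~\ref{sec:pointed}, we fix $P\in C(k)$ and $Q\in D(k)$, and uniformizers at these points. The functions $f$ and $\varphi$ will have poles at $P$ and $Q$, of orders $\mu$ and $\nu$, and we always scale them to have leading coefficient $1$. By Hensel's lemma, the completed local rings then have uniformizers $t$ and $s$ with
\begin{equation}\label{eq:local}
f-\lambda=t^{-\mu},\qquad \varphi=s^{-\nu}.
\end{equation}
Near $(P,Q)$, the fiber product is the curve $t^\mu=s^\nu$.

\begin{prop}\label{prop:five}
We have $\nn_{\ge 5gh+2g+2h}\subseteq\delta(C\times D/k)$.
\end{prop}
\begin{proof}
Take $f$ and $\varphi$ with polar divisors $aP$ and $bQ$, where $1\le a\le g+1$ and $1\le b\le h+1$. Let $\gamma=\gcd(a,b)$. The curve $t^a=s^b$ has $\gamma$ geometric branches, and the branch $t^{a/\gamma}=s^{b/\gamma}$ gives a rational point of $X_\lambda$. Away from $Q$, the ramification divisor of $\varphi$ has degree $2h+b-1$. The Riemann--Hurwitz formula for $\pi_C$ therefore gives
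\[
2g(X_\lambda)-2=b(2g-2)+a(2h+b-1)+(b-\gamma).
\]
Thus $2g(X_\lambda)\le 2bg+2ah+(a-1)(b-1)\le 5gh+2g+2h$, and Lemma~\ref{lem:cover} applies.
\end{proof}

\section{Base points above a rational point}\label{sec:base}

The following computation underlies both parts of Theorem~\ref{main:pointed}.

\begin{prop}\label{prop:core}
Suppose that $f$ has a pole of order $\mu=\kappa\nu$ at $P$ and that $\varphi$ has a pole of order $\nu$ at $Q$, where $\kappa,\nu\in\nn$. Let $\lambda$ be admissible. Let $\ell\ge0$, $i\ge1$ and $m\ge\kappa i$ be integers with $\gcd(i,\nu)=1$. Suppose that we are given
\begin{enumerate}[label=(\alph*)]
\item an effective divisor $E$ on $C$, with multiplicity $\mu\ell$ at $P$, such that $E-mP$ is regular;
\item a function $v\in k(D)$ such that $v/\varphi^\ell-1$ vanishes to order exactly $i$ at $Q$, and does not vanish at any other pole of $\varphi$.
\end{enumerate}
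Let $E'$ be the polar divisor of $v$, and let $\Sigma=\max(\pi_C^*E,\pi_D^*E')$. Then $X_\lambda$ has a nonconstant function of degree
\[
\deg\Sigma-m-(\nu-1)\kappa i .
\]
\end{prop}
\begin{proof}
Use the coordinates \eqref{eq:local}. By (b), $v$ has an expansion
\[
V(s)=s^{-\nu\ell}(1+\gamma s^i+\cdots),\qquad\gamma\ne0.
\]
By \ref{F2}, there is $u\in L(E)$ with $u\equiv V(t^\kappa)\bmod t^{m-\mu\ell}$. Consider the linear series given by
\[
\Lambda=\pi_C^*L(E-mP)+k\cdot(u-v)\ \subseteq\ L(\Sigma).
\]
We compute its base multiplicity, as a subseries of $|\Sigma|$, at each geometric point $p$ of $X_\lambda$.

Suppose that $p$ does not lie above $P$. If $\Sigma$ and $\pi_C^*E$ have the same multiplicity at $p$, then $p$ is not a base point, because $E-mP$ is basepoint free. Otherwise the multiplicity of $\Sigma$ is the pole order of $v$, which exceeds that of $u$. It is then the pole order of $u-v$, and again $p$ is not a base point.

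Suppose that $p$ lies above $(P,w)$ with $w\ne Q$. Then $w$ is a pole of $\varphi$. The multiplicity of $\pi_C^*E$ at $p$ is the pole order of $(f-\lambda)^\ell=\varphi^\ell$, and $u/\varphi^\ell$ has value $1$ at $p$. If $v/\varphi^\ell$ has a pole at $w$, then $v$ dominates $u$ and we conclude as before. If not, the multiplicity of $\Sigma$ is the pole order of $\varphi^\ell$, and $(u-v)/\varphi^\ell$ is a unit at $p$ by (b). So $p$ is not a base point.

The points above $(P,Q)$ are the $\nu$ branches $s=\zeta t^\kappa$ with $\zeta^\nu=1$. On each of them $t$ is a uniformizer, $\Sigma$ has multiplicity $\mu\ell$, and $\pi_C^*L(E-mP)$ has base multiplicity exactly $m$. Moreover,
\[
t^{\mu\ell}(u-v)\equiv t^{\mu\ell}\big(V(t^\kappa)-V(\zeta t^\kappa)\big)\pmod{t^m}.
\]
The right side is zero for $\zeta=1$. For $\zeta\ne1$ it is $\gamma(1-\zeta^i)t^{\kappa i}+\cdots$, and $\zeta^i\neq1$. As $\kappa i\le m$, the base multiplicity of $\Lambda$ is $m$ on one branch and $\kappa i$ on the other $\nu-1$.

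Removing the base divisor leaves a basepoint free series over $k$ of the stated degree. This degree is positive, since $\dim L(E-mP)\ge2$.
\end{proof}

\subsection{Maps to the plane}
The case $\ell=0$ amounts to intersecting plane models of $C$ and $D$ that have prescribed contact at one point.

\begin{defn}
Let $\nu\geq1$. A line bundle $B$ on $D$ has \defi{type $\nu$} if $B$ and $B(-\nu Q)$ are basepoint free and some section of $B$ vanishes to order exactly $\nu+1$ at $Q$.
\end{defn}

\begin{coroll}\label{cor:plane}
Suppose that $D$ has a line bundle $B$ of type $\nu$ and degree $b$. For all integers $\kappa\ge1$, $n\ge0$ and $a\ge c(C)+\kappa(\nu+1)+n$, we have
\[
ab-\kappa\nu(\nu+1)-n\in\delta(C\times D/k).
\]
\end{coroll}
\begin{proof}
Choose a section $\sigma_2$ of $B$ of order $\nu+1$ at $Q$. Then choose $\sigma_1$ of order $\nu$ at $Q$ with no other zero in common with $\sigma_2$, and $\sigma_0$ with no zero in common with $\sigma_1$. The function $\varphi=\sigma_0/\sigma_1$ has degree $b$. The function $v=1+\sigma_2/\sigma_0$ satisfies condition (b) of Proposition~\ref{prop:core} with $\ell=0$ and $i=\nu+1$, and its polar divisor is at most $\varphi^*(0)$.

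Put $m=\kappa(\nu+1)+n$. By \ref{F1}, there is a line bundle $A$ of degree $a$ on $C$ such that $A(-jP)$ is regular for $0\le j\le m$. A suitable ratio of two of its sections is a function $f$ of degree $a$ with a pole of order $\kappa\nu$ at $P$. The divisor $E=f^*(\lambda)$ lies in $|A|$ and satisfies (a). Since $\pi_C^*E=\pi_D^*\varphi^*(0)$, we have $\deg\Sigma=ab$. Finally $m+(\nu-1)\kappa i=\kappa\nu(\nu+1)+n$, so Proposition~\ref{prop:core} and Lemma~\ref{lem:cover} give the result.
\end{proof}

\begin{thm}\label{thm:regular}
Let $r=\lceil\sqrt{c(D)+2}\,\rceil$. Then $\delta(C\times D/k)$ contains every integer
\[
d\ge (c(C)+3r-2)(c(D)+r).
\]
\end{thm}
\begin{proof}
Let $B_0$ be regular of degree $c(D)$. By \ref{F1}, the bundle $B_0(rQ)$, of degree $b=c(D)+r$, has type $\nu$ for every $1\le\nu\le r-1$.

Let $a$ be the least integer with $ab\ge d+2$, so that $a\ge c(C)+3r-1$. The integer $j=ab-d$ satisfies $2\le j\le b+1<r(r+1)$. We can therefore write $j=\nu(\nu+1)+n$ with $1\le\nu\le r-1$ and $0\le n\le 2\nu+1$. Then $\nu+1+n\le 3r-1$, and Corollary~\ref{cor:plane} applies with $\kappa=1$.
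\end{proof}

By \ref{F4}, this proves Theorem~\ref{main:pointed}(ii).

\section{Arbitrary pointed curves}\label{sec:pointed}

For an arbitrary pointed curve we only know that $c(C)\le 2g$, so Theorem~\ref{thm:regular} has leading term $4gh$. In this section we gain a further factor of $2$. We assume that $g\ge h\ge 16^6$, and we let $R\ge16$ be the power of $2$ with
\[
R^6\le h<64R^6 .
\]

\subsection{A trichotomy for $D$}

\begin{lemma}\label{lem:tri}
At least one of the following holds.
\begin{enumerate}
\item There is a line bundle on $D$ of degree at most $h(1+16/R)$ and of type $\nu$, for some $R\le\nu\le2R+1$.
\item The interval $[h(1+1/R),\,h(1+16/R)]$ contains a progression $b_0,b_0+2,\dots,b_0+6R^2$ of nongaps at $Q$.
\item There is a closed point $w\ne Q$ of $D$ of degree at most $R^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (3) fails. For a gap $n$, let $F_n$ be the base divisor of $|K_D-(n-1)Q|$. By \ref{F3}, it does not contain $Q$. The divisors $F_n$ are defined over $k$, are nondecreasing in $n$, and have degree at most $2h-2$. Hence they increase strictly at most $2h/R^3$ times.

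The interval in (2) has length $15h/R$, so it contains $\lfloor 2h/R^3\rfloor+1$ disjoint blocks of $7R^2$ consecutive integers. On one block $J$, therefore, $F_n$ is the same divisor $F$ for all gaps $n\in J$.

Let $R\le\nu\le2R+1$. Each of the following triples in $J$ proves (1).
\begin{itemize}
\item Nongaps $y-\nu-1$, $y-\nu$, $y$. Here $\cO(yQ)$ has type $\nu$.
\item Gaps $y$, $y+\nu$, $y+\nu+1$. Here $\cO(K_D-(y-1)Q-F)$ has type $\nu$, and its degree is at most $2h-1-y\le h$.
\end{itemize}

Remove $2R+1$ integers from each end of $J$, leaving a block $J'$ of at least $6R^2+2$ integers. If gaps and nongaps alternate on $J'$, then (2) holds. Otherwise $J'$ contains two consecutive nongaps or two consecutive gaps $x,x+1$.

If they are nongaps, consider the $R+2$ integers $x+R+1,\dots,x+2R+2$ of $J$. A nongap among them completes a triple of the first kind. If they are all gaps, they contain a triple of the second kind with $\nu=R$. If $x$ and $x+1$ are gaps, argue in the same way with the integers $x-2R-1,\dots,x-R$.
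\end{proof}

\subsection{Intervals of degrees}
In cases (2) and (3) we use Proposition~\ref{prop:core} with $\ell>0$. Let $\nu$ be a power of $2$ with $2\le\nu\le2R^4$. Apply Lemma~\ref{lem:three} to $C$ with
\[
M=\nu\lceil Rg/h\rceil\le 4R^5g/h\le 4g/R .
\]
This gives a function $f$ of degree $a$ with a pole of order $\mu=\kappa\nu$ at $P$, where
\begin{equation}\label{eq:f}
Rg/h\le\kappa\le4Rg/h,\qquad \mu\le 8g/R,\qquad \mu\le a\le g(1+4/R)\le2g .
\end{equation}
Put $a_\ell=2a+\mu\ell$, and let $\ell_0$ be the least integer with $a_{\ell_0}\ge2g(1+20/R)$. By \eqref{eq:f},
\begin{equation}\label{eq:l0}
\ell_0\ge1,\qquad a_{\ell_0}\le 2g(1+24/R).
\end{equation}

Let $\varphi\in k(D)$ have degree $b$ and a pole of order $\nu$ at $Q$. Let $W$ be an effective divisor on $D$ not containing $Q$, and let $\ell\ge\ell_0$. For admissible $\lambda$, define
\[
E=2f^*(\lambda)+\mu\ell P,\qquad E'=2\varphi^*(0)+W+\nu\ell Q,\qquad \Delta=\deg\max(\pi_C^*E,\pi_D^*E').
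\]
The divisors $\pi_C^*f^*(\lambda)$ and $\pi_D^*\varphi^*(0)$ are equal, and $a\nu\ell\le 2g\,a_\ell/\kappa\le 2a_\ell h/R$. Hence
\begin{equation}\label{eq:Dupper}
\Delta\le a_\ell b+a\deg W+a\nu\ell\le a_\ell\Big(b+\tfrac12\deg W+\frac{2h}{R}\Big).
\end{equation}
The divisors $\pi_C^*(\mu\ell P)$ and $\pi_D^*(\nu\ell Q)$ overlap only at the $\nu$ geometric points above $(P,Q)$, where both have multiplicity $\mu\ell$. Hence
\begin{equation}\label{eq:Dexact}
\Delta=a_\ell b+\nu\ell(a-\mu)\qquad\text{if }W=0 .
\end{equation}

\begin{lemma}\label{lem:interval}
Suppose that $2b+\deg W\ge2h(1+1/R)$. Then $\Delta-j\in\cM(X_\lambda)$ for every integer $j$ with $\mu\le j\le\mu+2a_\ell\nu/R$.
\end{lemma}
\begin{proof}
Write $j=\mu i+n$ with $i\ge1$ odd and $0\le n<2\mu$, and put $m=\kappa i+n$. Then $\gcd(i,\nu)=1$ and $m+(\nu-1)\kappa i=j$. It remains to check the hypotheses of Proposition~\ref{prop:core}.

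We have $m\le j/\nu+2\mu\le 2a_\ell/R+3\mu$. Therefore
\[
\deg(E-mP)=a_\ell-m\ge 2g\Big(1+\frac{20}R\Big)\Big(1-\frac2R\Big)-\frac{24g}{R}\ge2g ,
\]
which gives (a). Next,
\[
i\le\frac j\mu\le1+\frac{4a}{R\kappa}+\frac{2\nu\ell}{R}\le 1+\frac{8h}{R^2}+\nu\ell .
\]
So $E'-(i+1)Q$ has degree at least $2h+2h/R-2-8h/R^2\ge2h$, and is regular. By \ref{F2}, the functions $v\in L(E')$ with
\[
v\equiv s^{-\nu\ell}(1+s^i)\pmod{s^{i+1-\nu\ell}}
\]
form a coset of $L(E'-(i+1)Q)$. Since $E'-(i+1)Q$ is basepoint free, a general $v$ in this coset has polar divisor exactly $E'$.

Let $w\ne Q$ be a geometric pole of $\varphi$. If the multiplicity of $E'$ at $w$ differs from the pole order of $\varphi^\ell$, then $v/\varphi^\ell$ has value $0$ or $\infty$ at $w$. If they agree, this value is a nonconstant affine function of $v$, again by basepoint freeness. So a general $v$ satisfies (b).
\end{proof}

\subsection{Proof of Theorem~\ref{main:pointed}(i)}

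\begin{thm}\label{thm:two}
For all pointed curves of genera $g\ge h\ge1$, the set $\delta(C\times D/k)$ contains every integer $d\ge2gh+276\,gh^{5/6}$.
\end{thm}
\begin{proof}
If $h<16^6$, then $276\,gh^{5/6}>17gh$, and Proposition~\ref{prop:five} suffices. Otherwise let $R$ be as above. Since
\[
(1+24/R)(1+18/R)\le 1+69/R\le 1+138h^{-1/6},
\]
it is enough to treat integers
\begin{equation}\label{eq:d}
d\ge 2gh(1+24/R)(1+18/R).
\end{equation}
We follow the cases of Lemma~\ref{lem:tri}.

\emph{Case (1).} Let $b\le h(1+16/R)\le 2h$ be the degree of the bundle of type $\nu$. Let $a$ be the least integer with $ab\ge d+\nu(\nu+1)$, and write
\[
ab-d=\kappa\nu(\nu+1)+n,\qquad\kappa\ge1,\quad 0\le n<\nu(\nu+1).
\]
As $ab-d<\nu(\nu+1)+b$, we get
\[
\kappa(\nu+1)+n\le(\nu+1)^2+b/\nu\le(2R+2)^2+2h/R\le4g/R .
\]
By \eqref{eq:d}, $a\ge d/b\ge 2g+4g/R$. Since $c(C)\le2g$, Corollary~\ref{cor:plane} gives $d\in\delta(C\times D/k)$.

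\emph{Case (2).} Take $\nu=R$ and $W=0$, and let $f$ be as in \eqref{eq:f}. Put $b_-=b_0+R$ and $b_+=b_0+6R^2$. For $b\in\{b_-,b_-+2,\dots,b_+\}$, choose functions with polar divisors $bQ$ and $(b-R)Q$. After adding a constant to one of them, they have no common zero. Their quotient $\varphi_b$ then has degree $b$ and a pole of order $R$ at $Q$.

Write $\Delta(b,\ell)$ for the number \eqref{eq:Dexact}. It increases by $2a_\ell$ when $b$ increases by $2$, and it tends to infinity with $\ell$. For $\ell\ge\ell_0$, the bounds \eqref{eq:f} and $b_-\le2h$ give
\[
\Delta(b_-,\ell+1)-\Delta(b_-,\ell)=\mu b_-+R(a-\mu)\le10R^2g\le a_\ell(b_+-b_-).
\]
That is, $\Delta(b_-,\ell+1)\le\Delta(b_+,\ell)$. Also $\Delta(b_-,\ell_0)\le d$, by \eqref{eq:l0}, \eqref{eq:Dupper} and \eqref{eq:d}.

Let $\ell\ge\ell_0$ be the largest integer with $\Delta(b_-,\ell)\le d+\mu$. Then $d+\mu<\Delta(b_+,\ell)$, so for some $b$ in the progression
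\[
\mu\le\Delta(b,\ell)-d<\mu+2a_\ell .
\]
As $b\ge h(1+1/R)$, Lemma~\ref{lem:interval} applies to $\varphi_b$ for all admissible $\lambda$. Lemma~\ref{lem:cover} gives $d\in\delta(C\times D/k)$.

\emph{Case (3).} By Lemma~\ref{lem:three}, $D$ has a function $\varphi$ of degree $b\le h+R^4\le h(1+1/R)$ with a pole of order $\nu\in\{R^4,2R^4\}$ at $Q$. Let $f$ be as in \eqref{eq:f}, take $\ell=\ell_0$, and fix an admissible $\lambda$. Write $\Delta_q$ for the value of $\Delta$ when $W=qw$. The sequence $\Delta_q$ is unbounded, and
\[
0\le\Delta_{q+1}-\Delta_q\le a\deg w\le aR^3\le 2a_\ell\nu/R .
\]
Let $q_0\ge0$ be the least integer with $2b+q_0\deg w\ge2h(1+1/R)$. Then $2b+q_0\deg w\le2h(1+2/R)$, so \eqref{eq:l0} and \eqref{eq:Dupper} give
\[
\Delta_{q_0}\le2gh(1+24/R)(1+4/R)\le d.
\]
For the least $q\geq q_0$ with $\Delta_q\ge d+\mu$, Lemma~\ref{lem:interval} applies with $j=\Delta_q-d$. Thus $d\in\cM(X_\lambda)$ for every admissible $\lambda$, and we conclude by Lemma~\ref{lem:cover}.
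\end{proof}

\section{Curves without rational points}\label{sec:nopoints}

\subsection{Curves of index one}

\begin{prop}\label{prop:indexone}
If $C$ and $D$ have index one and $g\ge h$, then $\delta(C\times D/k)$ contains every integer $d\ge 8gh+4h^2+2g-2h$. This bound is at most $12gh$.
\end{prop}
\begin{proof}
The set $\cM(C)$ contains $\nn_{\ge2g}$, and $\cM(D)$ contains $b=2h$ and $b'=2h+1$. We have $d-2g(b+b')\ge(b-1)(b'-1)$. By Sylvester's theorem, this difference is a nonnegative integer combination of the coprime integers $b$ and $b'$. So $d=a'b+ab'$ with $a,a'\ge2g$, and Proposition~\ref{prop:sums} applies. The bound differs from $12gh$ by $(g-h)(4h-2)\ge0$.
\end{proof}

For the lower bound, we force ramification on one curve and inertia on the other, at a single prime. The same idea is used for curves of index two in \cite[Remark 3.7]{BFGPRV}. Degrees of points on curves over $p$-adic fields are studied systematically in \cite{CV,GW}.

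\begin{thm}\label{thm:example}
Let $g\ge h\ge2$ be even, and put $n=g+1$ and $n'=h+1$. Let $p$ be an odd prime, let $\varepsilon\in\mathbb Z$ be a nonsquare modulo $p$, and let $G\in\mathbb Z[x]$ be monic of degree $n'$ and irreducible modulo $p$. Let $C$ and $D$ be the nice curves over $\bQ$ with affine equations
\[
C\colon y^2=\varepsilon(x^n-p)(x^n-p-p^2),\qquad D\colon y^2=p\,G(x)(G(x)+p).
\]
They have genera $g$ and $h$ and index one, and $\delta(C\times D/\bQ)$ is the semigroup $T\subseteq\nn$ generated by $4$, $2n'$ and $nn'$. The largest integer not in $T$ is $nn'+2h-2$.
\end{thm}
\begin{proof}
Each right side is a product of two distinct irreducible polynomials, which gives the genera. The functions $x$ and $y/(x^n-p)$ on $C$ have degrees $2$ and $n$. The functions $x$ and $y/G(x)$ on $D$ have degrees $2$ and $n'$. As $n$ and $n'$ are odd, both curves have index one.

Every element of $T$ has the form $a'n'+2b'$, where $a'\in\{0,n\}$ and $b'$ is a nonnegative combination of $2$ and $n'$. So $T\subseteq\delta(C\times D/\bQ)$ by Proposition~\ref{prop:sums}. The largest integer that is not such a combination is $n'-2=h-1$, which gives the last assertion.

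Conversely, let $K/\bQ_p$ be a finite extension, with valuation $v\colon K^\times\twoheadrightarrow\mathbb Z$, ramification index $e_K$ and residue degree $f_K$.

Suppose that $f_K$ is odd and $n\nmid e_K$. Then $\varepsilon$ is not a square in $K$, so $C$ has no $K$-point at infinity. For $x\in K$ we have $v(x^n)\ne v(p)$, so $v(x^n-p)\le v(p)<v(p^2)$. Hence $(x^n-p-p^2)/(x^n-p)$ is a principal unit, and thus a square. It follows that $C(K)=\emptyset$.

Suppose that $e_K$ is odd and $n'\nmid f_K$. Then $p$ is not a square in $K$, and $G$ has no root in the residue field. For $x\in K$, both $G(x)$ and $G(x)+p$ have valuation $n'\min(0,v(x))$. So $pG(x)(G(x)+p)$ has odd valuation, and $D(K)=\emptyset$.

Therefore, if $C\times D$ has a $K$-point, then ($2\mid f_K$ or $n\mid e_K$) and ($2\mid e_K$ or $n'\mid f_K$). So $[K:\bQ_p]=e_Kf_K$ is a multiple of $4$, $2n'$, $2n$ or $nn'$. All four lie in $T$, because $2n-2n'$ is a nonnegative multiple of $4$. The degree of a closed point of $C\times D$ is a sum of such local degrees, so it lies in $T$.
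\end{proof}

\begin{remark}
If $C$ and $D$ have genus $2$ and both admit functions of degree $3$, then Proposition~\ref{prop:sums} shows that $\delta(C\times D/k)$ contains $\nn\setminus\{1,2,3,5,7,11\}$. By Theorem~\ref{thm:example}, equality can hold. When neither curve has a rational point, \cite[Proposition 6.1]{BFGPRV} leaves open the primes up to $67$.
\end{remark}

\subsection{The general case}
Assume that $g,h\ge2$. Let $S=C\times D$, with index $I$ and effective index $e$. Its canonical class $K$ is ample, and $K^2=8(g-1)(h-1)$. Choose a finite set $Z$ of closed points of $S$ whose degrees have greatest common divisor $I$, and whose total degree is as small as possible. This total degree is $e$. Minimality prevents $Z$ from concentrating on a curve, in the following sense.

\begin{lemma}\label{lem:nef}
Let $\widetilde S$ be the blowup of $S$ along $Z$, with exceptional divisor $F$, and denote the pullback of $K$ again by $K$. Let
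\[
\tau=\max\Big\{6,\ \sqrt{8e/K^2}\Big\}.
\]
Then $\tau K-F$ is nef.
\end{lemma}
\begin{proof}
This class is Galois invariant and positive on the exceptional curves. So it suffices to prove that
\[
\sigma:=\sum_{z\in Z}\deg(z)\,m_z\ \le\ \tau\,K\cdot\Gamma
\]
for every integral curve $\Gamma\subset S$ over $k$, where $m_z$ is the multiplicity of $\Gamma$ at $z$. Let $q=\Gamma\cdot(\Gamma+K)$, and let $q'$ be the degree over $k$ of a canonical divisor $K'$ of the normalization $\Gamma'$ of $\Gamma$. By adjunction,
\begin{equation}\label{eq:adj}
\sum_{z\in Z}\deg(z)\,m_z(m_z-1)\le q-q'.
\end{equation}

Each geometric component of $\Gamma'$ dominates $C$ or $D$, so it has genus at least $2$, and $q'>0$. Let $\Theta$ be a divisor on $\Gamma'$ of least positive degree $I'\le q'$. By Riemann--Roch over the field of constants of $\Gamma'$, both $K'$ and $K'+\Theta$ are equivalent to effective divisors. The images in $S$ of their supports form a set $Z'$ of total degree at most $3q'$, and the greatest common divisor of the degrees of its points divides $I'$.

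The points of $Z$ in the smooth locus of $\Gamma$ have degrees divisible by $I'$. Replacing them by $Z'$ therefore keeps the greatest common divisor equal to $I$. By minimality, these points have total degree at most $3q'$. By \eqref{eq:adj}, the singular points of $\Gamma$ contribute at most $q-q'$ to $\sigma$. Hence $\sigma\le3q$. Using \eqref{eq:adj} again, $\sum\deg(z)m_z^2\le4q$, and so $\sigma^2\le4eq$ by the Cauchy--Schwarz inequality.

Put $x=K\cdot\Gamma$. The Hodge index theorem gives $q\le x+x^2/K^2$. If $x\le K^2$, then $\sigma\le3q\le6x$. If $x\ge K^2$, then $\sigma^2\le4eq\le8ex^2/K^2$.
\end{proof}

We use Reider's theorem \cite[Theorem 1]{Reider} in the following form. Let $L$ be a nef divisor with $L^2\ge5$ on a smooth projective complex surface $Y$. If $|K_Y+L|$ has a base point, then $L\cdot E\in\{0,1\}$ for some nonzero effective divisor $E$.

\begin{thm}\label{thm:general}
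With $N_0$ as in Theorem~\ref{main:general}, we have $e/3\le N_0\le65\max\{e,36(g-1)(h-1)\}$.
\end{thm}
\begin{proof}
There are closed points of degrees $N_0$ and $N_0+I$, so $e\le2N_0+I\le3N_0$.

For the upper bound, put $m=\lceil2\tau\rceil+3$ and
\[
L=(m-1)K-2F=2(\tau K-F)+(m-1-2\tau)K .
\]
Here $m-1-2\tau\ge2$. By Lemma~\ref{lem:nef}, $L$ is nef, $L^2\ge4K^2\geq5$, and $L$ has degree at least $2$ on every geometric curve that is not exceptional. It has degree $2$ on the exceptional curves. By Reider's theorem, $K_{\widetilde S}+L=mK-F$ is basepoint free. It is also big, being the sum of $\tau K-F$ and a positive multiple of $K$.

By Bertini's theorem, a general member $X$ of $|mK-F|$ over $k$ is a nice curve. It meets each geometric exceptional curve once, so it has a point with residue field $k(z)$ for each $z\in Z$. Hence $\ind(X/k)$ divides $I$. By adjunction,
\[
2g(X)-2=(mK-F)\cdot(m+1)K=m(m+1)K^2 .
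\]
These curves map birationally onto infinitely many distinct curves in $S$. By \eqref{eq:curve}, $\delta(S/k)$ contains all multiples of $I$ that are at least $m(m+1)K^2+2$. Now $I$ divides $K^2$, and $m+1\le2\tau+5\le17\tau/6$. Therefore
\[
N_0\le(m+1)^2K^2\le65\,\tau^2(g-1)(h-1)=65\max\{e,36(g-1)(h-1)\}.\qedhere
\]
\end{proof}

\end{document}
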